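\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\QED}{\hfill$\square$\smallbreak}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HD}{\mathcal{H}^{\mathrm{D}}}
\newcommand{\HS}{\mathcal{H}^{\mathrm{S}}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{On the $q$-convolution algebras\\ modulo their commutator ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
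\maketitle

\begin{abstract}
Carnovale proved that the $q$-convolution algebras on the line, taken modulo
their commutator ideal, are isomorphic to an explicit algebra of entire
functions times the $q$-Gaussian. I give a short self-contained proof of this
theorem. It uses no $q$-Hermite polynomials, and no summation formula other
than Euler's expansion of the $q$-exponential. The same proof finds all the
values of the growth parameter for which the theorem holds.
\end{abstract}

\section{Introduction}

In \cite{CK} Carnovale and Koornwinder turned a formal construction of Kempf
and Majid \cite{KM} into an analytic $q$-convolution on the line, adapted to
the $q$-Fourier transform of \cite{Koo}. Their algebras are not commutative,
because they contain nonzero functions all of whose $q$-moments vanish. In
\cite{Car} Carnovale described the quotients by the commutator ideal. She
introduced spaces $\MM_s$ of entire functions times the $q$-Gaussian, where
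$s>0$ controls the growth. Her main result, Theorem 6.4, says that each class
modulo the commutator ideal contains exactly one element of $\MM_{q^{1/2}}$,
and that this element is obtained by convolving on the right with a fixed
function $u_\ga$.

The proof in \cite{Car}, which is the only one I know, starts from the algebra
structure established in \cite{CK} and works in the basis of discrete
$q$-Hermite II polynomials. It needs growth estimates for the change of basis
in both directions, a formula for the $q$-derivatives of the basis, a pointwise
bound for the polynomials, and the explicit $q$-moments of the $q$-Gaussian
and of $u_\ga$. Uniqueness comes from a lemma of Koornwinder for even
functions, which is then extended to all of $\MM_s$ for $s<1$.

I stay in the basis of monomials and use three observations. First, the
$q$-derivative $\pa$ acts on $\MM_{q^{1/2}}$ by a bounded tridiagonal matrix,
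so every entire function of $\pa$ preserves this space. Second, $xu_\ga(x)$
is a combination of two eigenfunctions of $\pa$, and this forces the higher
$q$-moments of $u_\ga$ to vanish. Third, a single double series, which
converges by the ratio test, can be summed in two orders. This both normalizes
$u_\ga$ and shows that $q$-moments determine the elements of $\MM_s$, in the
optimal range $s<q^{-1/2}$. No result of \cite{CK} or \cite{Car} is assumed:
the algebra structure is proved here too.

Several ideas are taken from those papers. The view of the convolution as a
power series in $\pa$ is in Remark 2.1 of \cite{CK}, and my Section
\ref{properties} condenses Sections 3 and 4 of \cite{CK} by means of one
weighted supremum norm. The function $u_\ga$ goes back to Example 6.7 of
\cite{CK}. Its expression by $q$-exponentials, the duality between its
$q$-derivatives and the monomials, and the identity $f=u_\ga*_\ga f-f*_\ga u_\ga$
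for $f$ with vanishing $q$-moments are in \cite{Car}. So is a bound for $\pa$
in the Hermite basis (Remark 5.4). My uniqueness argument is a variant of
Koornwinder's \cite[Lemma 5.9]{Car}: he pairs a function with its own
conjugate, while I pair it with the $q$-derivatives of $u_\ga$.

\section{Definitions and Notations}\label{defi}

The notation is that of \cite{Car}. Fix $q\in(0,1)$ and $\ga>0$. Write
$(a;q)_k=\prod_{j<k}(1-aq^j)$, with $j$ starting from $0$, and
$[k]_q=(1-q^k)/(1-q)$, $[k]_q!=[1]_q\cdots[k]_q$. The $q$-exponentials are
\begin{equation}\label{euler}
e_q(x)=\frac1{(x;q)_\infty},\qquad
E_q(x)=(-x;q)_\infty=\sum_{k\ge0}\frac{q^{k(k-1)/2}x^k}{(q;q)_k},
\end{equation}
where the expansion is Euler's (see \cite[Section 1.3]{GR}). The $q$-Gaussian is
\[
w(x):=e_{q^2}(-x^2)=\prod_{j\ge0}(1+q^{2j}x^2)^{-1}=e_q(ix)\,e_q(-ix).
\]
It is holomorphic for $|\mathrm{Im}\,x|<1$. On $\RR$ it is positive and decays
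faster than any power. The products give
\begin{equation}\label{shift}
w(qx)=(1+x^2)\,w(x),\qquad e_q(qx)=(1-x)\,e_q(x).
\end{equation}

The $q$-derivative, and the $q$-integral over the lattice
$L(\ga)=\{\pm q^k\ga\mid k\in\ZZ\}$, are
\[
(\pa f)(x)=\frac{f(x)-f(qx)}{(1-q)x},\qquad
\int_\ga f=(1-q)\sum_{x\in L(\ga)}|x|\,f(x).
\]
Let $X$ be the function $x\mapsto x$, and let $\II_\ga^\infty$ be the space of
functions on $L(\ga)$ with $\int_\ga|X^ef|<\infty$ for all integers $e\ge0$.
The {\em $q$-moments} of such an $f$ and their formal generating series are
\[
\mu_{e,\ga}(f)=q^{e(e+1)/2}\int_\ga X^ef,\qquad
\mu_\ga(f)=\sum_{e\ge0}\frac{\mu_{e,\ga}(f)}{[e]_q!}\,t^e .
\]

Let $\EE$ be the algebra of entire functions. Let $\EE^\om$ consist of those
whose Taylor coefficients are $O(q^{\alpha k^2/2}b^k)$ for some $\alpha,b>0$.
It is a subalgebra, because $j^2+(k-j)^2\ge k^2/2$. Put
\[
\II_\ga^\EE=\{f\in\II_\ga^\infty\mid\mu_\ga(f)\in\EE\},\qquad
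\II_\ga^\om=\{f\in\II_\ga^\infty\mid\mu_\ga(f)\in\EE^\om\}.
\]
Since $1\le[e]_q!\le(1-q)^{-e}$, the second space is the space of functions
{\em of left type} of \cite{CK}. The prefix $\HD$ selects the functions that
agree, on the lattice points of some disk centered at $0$, with a function
holomorphic on that disk. The prefix $\HS$ selects the restrictions of
functions holomorphic on some strip $|\mathrm{Im}\,x|<c$. As $L(\ga)$
accumulates at $0$, the holomorphic extension is unique, and I denote it by the
same letter.

\begin{definition}
For a power series $\phi=\sum_k\phi_kt^k$ put
$\phi(-\pa)g=\sum_k\phi_k(-\pa)^kg$, wherever this converges absolutely. The
{\em $q$-convolution} of $f\in\II_\ga^\infty$ with $g$ is
\[
f*_\ga g=\sum_{e\ge0}\frac{(-1)^e\mu_{e,\ga}(f)}{[e]_q!}\,\pa^eg
=\mu_\ga(f)(-\pa)\,g .
\]
\end{definition}
For an algebra $A$ under $*_\ga$, the ideal generated by the elements
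$f*_\ga g-g*_\ga f$ is denoted by $[A,A]_*$.

\section{Properties of the convolution}\label{properties}

The algebra structure follows from the fact that $\pa$ is a bounded operator,
which $\mu_\ga$ turns into multiplication by $-t$.

\begin{proposition}\label{calculus}
Let $g\in\HD\II_\ga^\infty$ and $\phi,\psi\in\EE$. Then $\phi(-\pa)g$ belongs
to $\HD\II_\ga^\infty$, and to $\HS\II_\ga^\infty$ if $g$ does. Moreover
\begin{equation}\label{rules}
\psi(-\pa)\,\phi(-\pa)g=(\psi\phi)(-\pa)g,\qquad
\mu_\ga\bigl(\phi(-\pa)g\bigr)=\phi\,\mu_\ga(g).
\end{equation}
\end{proposition}
\Proof Let $\Omega$ be the disk or strip attached to $g$. Take an integer
$n\ge0$ and a compact convex set $K\subset\Omega$ containing a disk $|x|\le r$
with $0<r\le1$. For $h$ defined on $\Omega\cup L(\ga)$ and holomorphic on
$\Omega$, put
\[
\|h\|=\sup_{x\in K\cup L(\ga)}\max(1,|x|)^n\,|h(x)| .
\]
Then $\|g\|<\infty$, since $g\in\II_\ga^\infty$. The set $K\cup L(\ga)$ is
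stable under $x\mapsto qx$, so at its points with $|x|\ge r$
\[
\max(1,|x|)^n\,|\pa h(x)|\le C\|h\|,\qquad C=\frac{1+q^{-n}}{(1-q)r}.
\]
As $\pa h$ is holomorphic on $\Omega$, the maximum principle extends this to
$|x|<r$. Hence $\|\pa^kg\|\le C^k\|g\|$, and the series $\phi(-\pa)g$
converges absolutely in each of these norms. Its sum is therefore holomorphic
on $\Omega$. For $n=e+2$ the norm $\|h\|$ dominates $\int_\ga|X^eh|$ up to a
constant, so the sum lies in $\II_\ga^\infty$ and its $q$-moments can be
computed termwise. The first formula in (\ref{rules}) is the rearrangement of
an absolutely convergent double series.

For the second it now suffices to prove that $\mu_\ga(\pa g)=-t\,\mu_\ga(g)$.
We have
\[
\int_\ga X^e\,\pa g=\sum_{x\in L(\ga)}\mathrm{sgn}(x)\,x^e\bigl(g(x)-g(qx)\bigr).
\]
For $e=0$ the sums over the two half lines telescope to $-g(0)$ and $g(0)$,
which cancel. For $e\ge1$ a shift of the summation variable gives
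$-q^{-e}[e]_q\int_\ga X^{e-1}g$. Thus $\mu_{0,\ga}(\pa g)=0$ and
$\mu_{e,\ga}(\pa g)=-[e]_q\,\mu_{e-1,\ga}(g)$, as required.\QED

\begin{corollary}\label{algebra}
The spaces $\HD\II_\ga^\EE$, $\HS\II_\ga^\EE$, $\HD\II_\ga^\om$ and
$\HS\II_\ga^\om$ are associative algebras under $*_\ga$, and on them
$\mu_\ga(f*_\ga g)=\mu_\ga(f)\,\mu_\ga(g)$.
\end{corollary}
\Proof The formula is (\ref{rules}) for $\phi=\mu_\ga(f)$. With Proposition
\ref{calculus} it shows that each space is closed under $*_\ga$. Both
$(f*_\ga g)*_\ga h$ and $f*_\ga(g*_\ga h)$ equal
$\bigl(\mu_\ga(f)\mu_\ga(g)\bigr)(-\pa)h$.\QED

\section{The family $\MM_s$}\label{family}

For $s>0$, the space $\MM_s$ consists of the functions
\[
F(x)=w(x)\sum_{l\ge0}a_lx^l\qquad\text{with}\qquad a_l=O(s^lq^{l^2/2}).
\]
I abbreviate $\MM_{q^{1/2}}$ to $\MM$. With the norm
$\|F\|_\MM=\sup_l|a_l|\,q^{-l(l+1)/2}$ it is a copy of $\ell^\infty$, and
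convergence in this norm implies pointwise convergence on $\RR$.

\begin{lemma}\label{stable}
If $F\in\MM$ and $\phi\in\EE$, then $\phi(-\pa)F\in\MM$.
\end{lemma}
\Proof By (\ref{shift}), and with $a_{-1}=0$,
\[
(1-q)\,\pa F(x)=w(x)\sum_{l\ge0}
\bigl((1-q^{l+1})\,a_{l+1}-q^{l-1}a_{l-1}\bigr)x^l .
\]
Hence $(1-q)\|\pa F\|_\MM\le(q+q^{-1})\|F\|_\MM$, and the series $\phi(-\pa)F$
converges in the Banach space $\MM$.\QED

\begin{lemma}\label{pairing}
Let $s<q^{-1/2}$. Then $\MM_s\subset\HS\II_\ga^\infty$. For
$F=w\sum_la_lX^l\in\MM_s$ and $G=w\sum_lb_lX^l\in\MM$,
\begin{equation}\label{twoways}
\sum_{l\ge0}a_l\int_\ga X^lG=\int_\ga\frac{FG}{w}=\sum_{l\ge0}b_l\int_\ga X^lF .
\end{equation}
\end{lemma}
\Proof For real $x$ put $P_s(x)=\sum_ls^lq^{l^2/2}|x|^l$. Then
\[
P_s(x)=1+sq^{1/2}|x|\,P_s(qx)\le(1+sq^{1/2}|x|)\,P_s(qx).
\]
So by (\ref{shift}) the even continuous function $H=P_s\,P_{q^{1/2}}\,w$
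satisfies, for $x>0$,
\[
\frac{x\,H(x)}{qx\,H(qx)}\le\frac{(1+sq^{1/2}x)(1+qx)}{q\,(1+x^2)} .
\]
The right hand side tends to $sq^{1/2}<1$ as $x\to\infty$, and the ratio test
gives $\int_\ga H<\infty$. Each $|X^eF|$ is bounded by a multiple of $H$, and
$F$ is holomorphic for $|\mathrm{Im}\,x|<1$, so $F\in\HS\II_\ga^\infty$. The
function $w\sum_{l,m}|a_lb_mX^{l+m}|$ is also bounded by a multiple of $H$,
so (\ref{twoways}) follows from Fubini's theorem.\QED

\section{The function $u_\ga$ and the quotient algebras}\label{unit}

It remains to find an element of $\MM$ with moment series $1$; existence and
uniqueness of the representatives will both follow from it. Since
$e_q(\pm ix)=w(x)E_q(\pm ix)$, formula (\ref{euler}) gives
\begin{equation}\label{gone}
g_1(x):=(1-q)\,\frac{e_q(ix)-e_q(-ix)}{2ix}
=w(x)\sum_{r\ge0}\frac{(-1)^r(1-q)\,q^{2r^2+r}}{(q;q)_{2r+1}}\,x^{2r}.
\end{equation}
Thus $g_1$ belongs to $\MM$, is real on $\RR$, and has $g_1(0)=1$. It is the
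function so named in \cite{Car}.

\begin{lemma}\label{delta}
One has $\int_\ga g_1>0$, and $u_\ga:=g_1/\int_\ga g_1$ satisfies
$\mu_\ga(u_\ga)=1$.
\end{lemma}
\Proof The functions $v_\pm=e_q(\pm iX)$ are holomorphic for
$|\mathrm{Im}\,x|<1$ and have modulus $w^{1/2}$ on $\RR$, so they lie in
$\HS\II_\ga^\infty$. By (\ref{shift}), $(1-q)\pa v_\pm=\pm iv_\pm$. By
(\ref{rules}) this becomes $\bigl((1-q)t\pm i\bigr)\mu_\ga(v_\pm)=0$ in
$\CC[[t]]$, so $\mu_\ga(v_\pm)=0$. As $Xg_1$ is a combination of $v_+$ and
$v_-$, we get $\int_\ga X^lg_1=0$ for all $l\ge1$. Now (\ref{twoways}) with
$F=G=g_1$ reads $\int_\ga g_1=\int_\ga g_1^2/w$, which is positive.\QED

\begin{lemma}\label{determined}
Let $s<q^{-1/2}$. If $F\in\MM_s$ and $\mu_\ga(F)=0$, then $F=0$.
\end{lemma}
\Proof Take $G=(-\pa)^mu_\ga$ in (\ref{twoways}). It lies in $\MM$ by Lemma
\ref{stable}, and $\mu_\ga(G)=t^m$ by (\ref{rules}). So the left hand side is
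a nonzero multiple of $a_m$, while the right hand side is $0$. This holds for
every $m\ge0$.\QED

We can now prove Theorem 6.4 of \cite{Car}.

\begin{theorem}\label{main}
Let $A$ be $\HD\II_\ga^\EE$ or $\HS\II_\ga^\EE$, and let
$B=\MM_{q^{1/2}}\cap\II_\ga^\EE$. Then $B$ is a subalgebra of $A$ and a set of
representatives of $A/[A,A]_*$. The representative of $f\in A$ is
$f*_\ga u_\ga$. The ideal $[A,A]_*$ is the kernel of $\mu_\ga$ on $A$, and
$\mu_\ga$ induces isomorphisms of algebras
\[
B\simeq A/[A,A]_*\simeq\EE .
\]
The same holds with $\HD\II_\ga^\om$, $\HS\II_\ga^\om$, $\II_\ga^\om$ and
$\EE^\om$ in place of $\HD\II_\ga^\EE$, $\HS\II_\ga^\EE$, $\II_\ga^\EE$ and
$\EE$.
\end{theorem}
\Proof Let $R$ be $\EE$ or $\EE^\om$, according to the case, and let $N$ be the
kernel of the homomorphism $\mu_\ga\colon A\to R$ of Corollary \ref{algebra}.
By Lemma \ref{pairing} we have $B=\MM\cap A$, and by Lemma \ref{stable} this is
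a subalgebra. The restriction $\mu_\ga\colon B\to R$ is injective by Lemma
\ref{determined}. It is surjective, because for $\phi\in R$ the function
$\phi(-\pa)u_\ga$ lies in $\MM$ and has moment series $\phi$, by Lemmas
\ref{stable} and \ref{delta} and formula (\ref{rules}). Hence $A=B\oplus N$,
and the component of $f$ in $B$ is $\mu_\ga(f)(-\pa)u_\ga=f*_\ga u_\ga$.

Since $R$ is commutative, $[A,A]_*\subset N$. Conversely, let $f\in N$. Then
$f*_\ga u_\ga=0$, whereas $u_\ga*_\ga f=f$ because $\mu_\ga(u_\ga)=1$. So
$f=u_\ga*_\ga f-f*_\ga u_\ga\in[A,A]_*$.\QED

In particular $B$ is commutative with unit $u_\ga$. By Corollary 5.12 of
\cite{Car}, the parameter $q^{1/2}$ may be replaced by any $s\in[q^{1/2},1)$.
The lemmas above give the exact range.

\begin{corollary}\label{range}
The space $\MM_s\cap\II_\ga^\EE$ is a set of representatives of $A/[A,A]_*$ if
and only if $q^{1/2}\le s<q^{-1/2}$, and it then equals $B$. The same holds
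with the upper index $\om$.
\end{corollary}
\Proof Let $q^{1/2}\le s<q^{-1/2}$ and $F\in\MM_s\cap\II_\ga^\EE$. Then $F$ and
$F*_\ga u_\ga\in B$ lie in $\MM_s$ and have the same $q$-moments, so they are
equal by Lemma \ref{determined}. If $s<q^{1/2}$, the only possible
representative of the class of $u_\ga$ is $u_\ga$ itself, and (\ref{gone})
shows that $u_\ga\notin\MM_s$. If $s\ge q^{-1/2}$, then $\MM_s$ contains
$v_+=wE_q(iX)$, a nonzero function in the class of $0$.\QED

\section{Convolution and Fourier transform}

The formal $q$-Fourier transform is
$(\tilde\FF_\ga f)(y)=\mu_\ga(f)\bigl(-iy/(1-q)\bigr)$. Since $\EE$ and
$\EE^\om$ are stable under rescaling of the variable, Theorem \ref{main} can be
restated as follows (compare \cite[Proposition 7.1]{Car}).

\begin{corollary}
On each of the four algebras $A$, the kernel of $\tilde\FF_\ga$ is $[A,A]_*$.
The transform maps $\MM_{q^{1/2}}\cap\II_\ga^\EE$ isomorphically onto $\EE$,
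and $\MM_{q^{1/2}}\cap\II_\ga^\om$ isomorphically onto $\EE^\om$. In both cases
its inverse is $\phi\mapsto\phi\bigl(-i(1-q)\pa\bigr)u_\ga$.\QED
\end{corollary}

\end{document}
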